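\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\EE}{\mathcal E_z}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\en}{\mathfrak e}

\begin{document}

\title[Helmholtz equation with large critical potentials]
{Sharp a priori estimates for the Helmholtz equation with large critical electromagnetic potentials in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Morrey-Campanato estimates, uniform in the frequency, for the electromagnetic Helmholtz equation outside an obstacle. The electric potential and the tangential magnetic field are $O(|x|^{-2})$, both at the origin and at infinity, and neither smallness nor repulsivity is required. Outside any closed star-shaped set, a nonnegative operator in this class satisfies the uniform resolvent estimate of Kato and Yajima if and only if it satisfies a Hardy inequality. For tangential fields bounded by $M|x|^{-2}$, in dimension $n\geq3$, the best constant is $\exp\big(M\log^2(M\log M)+O(M\log M)\big)$.
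\end{abstract}


\maketitle

\section{Introduction}\label{sec:intro}

This paper deals with the equation
\begin{equation}\label{eq:helm}
  (\Delta_A-V(x))u+zu=f\quad\text{in }E,
  \qquad z=\lambda+i\epsilon\in\C\setminus\{0\},
\end{equation}
where $E\subset\R^n$ is the exterior of an obstacle, the potentials $A$ and $V$ are real, and
\begin{equation*}
  \nabla_A=\nabla-iA,\qquad \Delta_A=\nabla_A\cdot\nabla_A .
\end{equation*}
We look for scaling invariant estimates of Agmon-H\"ormander type \cite{AH}, with one constant for all $z$. The relevant part of the magnetic field is its tangential component $B_\tau$, and the critical size for both $B_\tau$ and $V$ is $|x|^{-2}$.

Perthame and Vega \cite{PV} obtained such estimates with Morawetz multipliers, and Fanelli \cite{F} included magnetic fields. Our starting point is the work of Barcel\'o, Fanelli, Ruiz and Vilela \cite{BFRV}, who treated the exterior of a Lipschitz domain when $B_\tau$, $V_+$ and $(\partial_rV)_+$ are small in critical norms. Later developments cover critical singularities \cite{BVZ}, variable coefficients \cite{CDL1}, \cite{CDL2} and planar exterior domains \cite{MN}. In all of them, uniformity down to zero frequency rests on the smallness of $B_\tau$. For $A\equiv0$, large critical potentials are allowed by Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST} and by Bouclet and Mizutani \cite{BM}, provided that $-\Delta-\partial_r(rV)$ is positive. This is a repulsivity condition.

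For large potentials without repulsivity, the corresponding results assume subcritical decay. Erdo\u gan, Goldberg and Schlag \cite{EGS} and D'Ancona \cite{D} work in the whole space, with $A=O(|x|^{-1-\delta})$, $V=O(|x|^{-2-\delta})$ and no resonance at zero. They use Fredholm theory, which gives no control of the constant. Effective bounds are due to Rodnianski and Tao \cite{RT} for $A\equiv0$, and to Vodev \cite{V} for magnetic operators at a fixed semiclassical energy. Recently Larra\'in-Hubach, Shapiro and Vodev \cite{LSV} considered either a large magnetic potential or an obstacle, and mentioned their combination as an open direction.

Here we treat potentials which are at the same time large and critical, in the presence of an obstacle. We also determine how the constant grows with the magnetic field.

We begin with the assumptions. Write $r=|x|$, $\widehat x=x/|x|$, and
\begin{equation*}
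  B_\tau^j=\sum_{k=1}^n\widehat x_k\,(\partial_kA^j-\partial_jA^k),
  \qquad
  q(u)=\int_E\left(|\nabla_Au|^2+V|u|^2\right).
\end{equation*}
The numbers $M\geq3$, $L\geq0$ and $\nu>0$ below are arbitrary.

{\bf (H1)} $A$ is locally Lipschitz in $\R^n\setminus\{0\}$ and, for some function $b\geq0$,
\begin{equation*}
  |B_\tau(x)|\leq\frac{M+b(|x|)}{|x|^2},
  \qquad
  \sup_{R>0}\int_R^{eR}b(r)^2\,\frac{dr}r\leq L .
\end{equation*}

{\bf (H2)} $V$ is measurable and $|V(x)|\leq L|x|^{-2}$.

{\bf (H3)} $q(u)\geq\nu\int_E|x|^{-2}|u|^2$ for all $u\in C_c^\infty(E\setminus\{0\})$.

The Lipschitz regularity of $A$ only serves to integrate by parts, and no constant depends on it. If $n\geq3$, the magnetic Hardy inequality
\begin{equation}\label{eq:maghardy}
  \int|\nabla_Au|^2\geq\frac{(n-2)^2}4\int\frac{|u|^2}{|x|^2}
\end{equation}
gives (H3) for every $A$, as soon as $V\geq-c|x|^{-2}$ with $c<(n-2)^2/4$. To control the Morrey-Campanato norms near the origin we also use

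{\bf (H4)} $V(x)\geq-(a+w(|x|))|x|^{-2}$, where $w\geq0$ and $\int_0^\infty w(r)\,dr/r\leq L$. Here $a=0$ if $n=3$, and $0\leq a<(n-1)(n-3)/4$ if $n\geq4$.

We consider two classes of domains:
\begin{itemize}
\item[(S)] $E$ is any open set with $tE\subset E$ for all $t\geq1$;
\item[(L)] $E=\R^n\setminus\overline\Omega$, with $\Omega$ a bounded Lipschitz domain and $0\notin\partial\Omega$.
\end{itemize}
In (S) the obstacle is star-shaped and may be empty, unbounded or irregular. In (L) we let $\eta$ be the unit normal pointing out of $E$, we split $\nabla_Au$ on $\partial E$ into its normal and tangential parts $\nabla_A^\eta u$ and $\nabla_A^\tau u$, and we put
\begin{equation*}
  \BB_\pm(u)=\int_{\partial E}(\widehat x\cdot\eta)_\pm|\nabla_A^\eta u|^2 .
\end{equation*}
In (S) we put $\BB_\pm=0$.

Let $B(R)$, $S(R)$ be the ball and the sphere of radius $R$ centered at $0$, and let $C(j)=\{2^j\leq|x|<2^{j+1}\}$. Functions on $E$ are extended by zero. We write $\nabla_A^ru=\widehat x\cdot\nabla_Au$, $\nabla_A^\bot u=\nabla_Au-\widehat x\,\nabla_A^ru$, and
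\begin{align*}
  N(f)&=\sum_{j\in\mathbb Z}\Big(2^{j+1}\int_{C(j)}|f|^2\Big)^{\frac12},
  \qquad
  \en(u)=|\nabla_Au|^2+|u|^2+\frac{|u|^2}{|x|^2},
  \\
  \EE(u)&=\sup_{R>0}\Big(\frac1R\int_{B(R)}\left(|\nabla_Au|^2+|z||u|^2\right)
  +\frac1{R^2}\int_{S(R)}|u|^2\Big)
  \\
  &\quad+\int_E\frac{|\nabla_A^\bot u|^2}{|x|}+(n-3)\int_E\frac{|u|^2}{|x|^3},
\end{align*}
the last term being absent if $n=3$. The Dirichlet condition is expressed by $u\in\HH$, where $\HH$ is the completion of $C_c^\infty(E\setminus\{0\})$ for the norm $(\int\en(u))^{1/2}$. Solutions are understood in the weak sense.

The letter $C$ denotes constants which depend only on $n,L,\nu$, and on $a$ when (H4) is assumed. With such a constant, we set
\begin{equation}\label{eq:K}
  K=\exp\left(M\log^2(M\log M)+CM\log M\right).
\end{equation}
Finally, let $Q$ be the quantity which is assumed to be small in \cite{BFRV}:
\begin{align*}
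  Q&=\|r^{\frac32}B_\tau\|_{L^2_rL^\infty}
  +\|r^2(\partial_rV)_+\|_{L^1_rL^\infty}+\|rV_+\|_{L^1_rL^\infty}
  &&(n=3),
  \\
  Q&=\|r^2B_\tau\|_{L^\infty}+\|r^3(\partial_rV)_+\|_{L^\infty}+\|r^2V_+\|_{L^\infty}
  &&(n\geq4),
\end{align*}
where $\|g\|^p_{L^p_rL^\infty}=\int_0^\infty\sup_{S(r)}|g|^p\,dr$. Our main result is the following.

\begin{theorem}\label{thm:dir}
Let $n\geq3$, let $E$ be as in {\rm(S)} or {\rm(L)}, and assume {\rm(H1)--(H4)}. Then, for all $z\neq0$, every solution $u\in\HH$ of \eqref{eq:helm} satisfies
\begin{equation}\label{eq:main}
  \EE(u)\leq K^2\left(N(f)^2+\BB_+(u)\right).
\end{equation}
If moreover $V$ is locally absolutely continuous along rays and $Q$ is finite, then
\begin{equation}\label{eq:main2}
  \int_E(\partial_rV)_-|u|^2+\BB_-(u)\leq(1+Q)K^2\left(N(f)^2+\BB_+(u)\right).
\end{equation}
\end{theorem}

\begin{remark}[Comparison with \cite{BFRV}]
Up to a translation, and for $A$ locally Lipschitz off the origin, Theorem \ref{thm:dir} contains \cite[Theorem 1.1]{BFRV}. That result assumes that $Q$ is small, $V_-$ is bounded in $E$, and $-\Delta_A+V\geq0$ on $\R^n$.

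Indeed, these conditions give $V_+\leq8Qr^{-2}$. For $n=3$ this follows by averaging $V_+(r\theta)\leq V_+(s\theta)+\int_s^r(\partial_rV)_+$ over $s\in(r/2,r)$. Hence $V(r\theta)$ has a limit $V_\infty(\theta)\leq0$ as $r\to\infty$. In the gauge $x\cdot A=0$ one has $A=O(r^{-1}\log r)$ at infinity, so positivity, tested on large dilates of a bump function, forces $V_\infty=0$ a.e. Therefore $V_-\leq\int_r^\infty\sup_{S(s)}(\partial_rV)_+\,ds$, and (H1)--(H4) follow for small $Q$. The term $R^{-1}\int_{B(R)}V_-|u|^2$ of \cite{BFRV} is at most $L\EE(u)$.

Besides removing smallness, \eqref{eq:main} needs no derivative of $V$ and no summability of $B_\tau$ or $V_+$ over dyadic scales when $n=3$. It also avoids the factor $1+(|\epsilon|+\|V_-\|_\infty)/\lambda$ which multiplies $N(f)^2$ in \cite{BFRV}. As in that paper, the term $\BB_+$ remains when the obstacle is not star-shaped.
\end{remark}

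\begin{remark}[Examples]
The theorem applies to
\begin{equation*}
  A=M\sin(\log|x|)\,\frac{(-x_2,x_1,0,\dots,0)}{|x|^2},
  \qquad
  V=L\,\frac{\mathbf 1_G(x)}{|x|^2},
\end{equation*}
for any $M,L$ and any measurable set $G$. For large $M,L$ this is outside the scope of the all-frequency results quoted above. On the other hand, some of those results allow features which we do not consider, such as variable metrics, less regular $A$, or singularities away from the origin.
\end{remark}

For strictly star-shaped obstacles, the boundary condition can be dropped.

\begin{theorem}\label{thm:data}
Let $n\geq3$ and let $E$ be as in {\rm(L)}, with $0\in\Omega$ and $\widehat x\cdot\eta\leq-\beta<0$ a.e. on $\partial E$. Assume {\rm(H1)--(H4)}. If $u$ solves \eqref{eq:helm}, with $u,\nabla_Au\in L^2(E)$ and $u|_{\partial E}\in H^1(\partial E)$, then
\begin{align}\label{eq:data}
  &\EE(u)+\int_{\partial E}|\nabla_A^\eta u|^2
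  \\
  &\qquad\leq C_\Omega K^2\Big(N(f)^2+\int_{\partial E}\left(|\nabla_A^\tau u|^2+(1+|z|)|u|^2\right)\Big),
  \nonumber
\end{align}
where $C_\Omega$ depends only on $\Omega,n,L,\nu,a$.
\end{theorem}

\begin{remark}
The factor $1+|z|$ is necessary. Take $n=3$, $\Omega=B(1)$, $A=0$, $V=0$ and $u=e^{i\sqrt z(r-1)}/r$, with $\Im\sqrt z>0$. Then $f=0$, and on the boundary $u=1$, $\nabla^\tau u=0$, $|\nabla^\eta u|^2\geq|z|$. The factor is missing from Theorem 1.2 in the arXiv version of \cite{BFRV}, whose estimates therefore cannot hold as stated with constants independent of the frequency.
\end{remark}

For the Kato-Yajima estimate \cite{KY} we do not need (H4), we can include $n=2$, and we obtain a necessary and sufficient condition.

\begin{theorem}\label{thm:KY}
Let $n\geq2$, let $E$ be as in {\rm(S)}, and assume {\rm(H1)}, {\rm(H2)}. Suppose that $q\geq0$ on $C_c^\infty(E\setminus\{0\})$, and let $H$ be the Friedrichs realization of $-\Delta_A+V$. Then
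\begin{equation}\label{eq:KY}
  \sup_{z\in\C\setminus[0,\infty)}\big\||x|^{-1}(H-z)^{-1}|x|^{-1}\big\|_{L^2\to L^2}
\end{equation}
is finite if and only if {\rm(H3)} holds for some $\nu>0$. In that case it is at most $K$.
\end{theorem}

\begin{remark}[Spectrum and local smoothing]
Under (H3), Kato's theory \cite{K} shows that $H$ has purely absolutely continuous spectrum and that
\begin{equation*}
  \int_\R\big\||x|^{-1}e^{-itH}u_0\big\|_{L^2}^2\,dt\leq CK\|u_0\|_{L^2}^2 .
\end{equation*}
In particular, the smoothing estimate of \cite{BPST} holds without the assumption on $\partial_r(rV)$.
\end{remark}

Our last result shows that \eqref{eq:K} is the true size of the constant.

\begin{theorem}\label{thm:sharp}
Let $n\geq3$, $E=\R^n$ and $V=0$. For every sufficiently large $M$ there exist a compactly supported Lipschitz potential $A$, with $|B_\tau|\leq M|x|^{-2}$, and $z\notin\R$ such that
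\begin{equation*}
  \big\|\mathbf 1_{B(1)}(H-z)^{-1}\mathbf 1_{B(1)}\big\|_{L^2\to L^2}
  \geq\exp\left(M\log^2(M\log M)-CM\log M\right),
\end{equation*}
where $C$ depends only on $n$.
\end{theorem}

Hence, for $n\geq3$ and $\nu\leq(n-2)^2/4$, the logarithm of the best constant $K$ in \eqref{eq:main} or in Theorem \ref{thm:KY} equals
\begin{equation*}
  M\log^2M+2M\log M\log\log M+O(M\log M).
\end{equation*}
We do not optimize the dependence on $L$ and $\nu$.

The upper bounds come from a Carleman estimate, proved by differentiating an energy on spheres. This method is due to Cardoso and Vodev \cite{CV}, Rodnianski and Tao \cite{RT} and Datchev \cite{Da}. Logarithmic phases were used for bounded potentials in \cite{KV}, \cite{S}, singularities at the origin were treated in \cite{O}, and magnetic potentials in \cite{V}. We add two ingredients. First, after scaling to $|z|=1$, Hardy's inequality controls at once all the scales below a fixed radius, whatever the magnetic field is. Second, a phase which is quadratic in $\log r$ carries the estimate, at the least possible cost, up to $r\sim M\log M$, where the field becomes a perturbation.

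Section \ref{sec:prel} contains the basic identity and the multipliers, and Section \ref{sec:proof} the proofs of the theorems.

\section{Preliminaries}\label{sec:prel}

We first record three elementary facts. By (H2) and (H3),
\begin{equation}\label{eq:coer}
  q(u)\geq c_0\int\Big(|\nabla_Au|^2+\frac{|u|^2}{r^2}\Big),
  \qquad u\in\HH,\qquad c_0=\frac\nu{\nu+L+1}.
\end{equation}
If $\omega$ is real and locally Lipschitz off the origin, with $\omega$ and $\min(r,1)|\nabla\omega|$ bounded, then $\omega\HH\subset\HH$ and
\begin{equation}\label{eq:loc}
  q(\omega u)=\Re\,q(u,\omega^2u)+\int|\nabla\omega|^2|u|^2 .
\end{equation}
Finally, the diamagnetic inequality $|\nabla|u||\leq|\nabla_Au|$ and the trace theorem give
\begin{equation}\label{eq:trace}
  \sup_{R\leq s\leq2R}\frac1s\int_{S(s)}|u|^2
  \leq C\int_{R<r<2R}\Big(|\nabla_Au|^2+\frac{|u|^2}{r^2}\Big),
  \qquad u\in\HH.
\end{equation}

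In the next lemma, functions of $x=r\theta$ are regarded as functions of $r$ with values in $L^2(S(1))$. The norm and the scalar product of this space are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We put $c_n=(n-1)(n-3)/4$ and $W=V+c_nr^{-2}$.

\begin{lemma}\label{lem:id}
Let $n\geq2$, let $E$ be as in {\rm(S)} or {\rm(L)}, and assume {\rm(H1)}, {\rm(H2)}. Let $u\in\HH$ solve \eqref{eq:helm}, with $f\in L^2_{\rm loc}(\R^n\setminus\{0\})$. Let $\phi,\psi$ be real functions of $r$, with $\sigma=\phi'$ and $\psi$ locally absolutely continuous. Set
\begin{equation*}
  (v,v_1,v_\bot,g)=e^\phi r^{\frac{n-1}2}
  \Big(u,\ \nabla_A^ru+\big(\tfrac{n-1}{2r}+\sigma\big)u,\ \nabla_A^\bot u,\ f-i\epsilon u\Big)
\end{equation*}
and
\begin{equation*}
  F(r)=\|v_1\|^2-\|v_\bot\|^2+(\lambda+\sigma^2+\psi)\|v\|^2 .
\end{equation*}
Then, in the sense of distributions on $(0,\infty)$,
\begin{align}\label{eq:id}
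  F'={}&4\sigma\|v_1\|^2+\frac2r\|v_\bot\|^2+(\sigma^2+\psi)'\|v\|^2
  -2\Im\langle vB_\tau,v_\bot\rangle
  \\
  &+2\Re\langle(\sigma'+\psi+W)v+g,v_1\rangle-e^{2\phi}(\mu_+-\mu_-),
  \nonumber
\end{align}
where $\mu_\pm\geq0$ are Radon measures independent of $\phi,\psi$. The mass of $\mu_+$ is $\BB_+(u)$, and the mass of $\mu_-$ is at least $\BB_-(u)$.
\end{lemma}

\begin{proof}
For real $\rho\in C_c^\infty(0,\infty)$, let $X=\rho(r)\widehat x$ and
\begin{align*}
  \mathcal R_A(u)={}&2\Re\int_E\rho\,\Delta_Au\,\overline{\nabla_A^ru}
  -2\Im\int_E\rho\,uB_\tau\cdot\overline{\nabla_Au}
  \\
  &-\int_E\Big(\operatorname{div}X\,|\nabla_Au|^2-2\rho'|\nabla_A^ru|^2-\frac{2\rho}r|\nabla_A^\bot u|^2\Big).
\end{align*}
Since $A$ is locally Lipschitz, $\Delta u$ is square integrable on $E\cap\{\delta<r<1/\delta\}$ for each $\delta>0$. We claim that
\begin{equation}\label{eq:defect}
  \mathcal R_A(u)=\int\rho\,d\mu,\qquad\mu=\mu_+-\mu_-,
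\end{equation}
with $\mu_\pm$ as in the statement.

{\bf Case (L).} Recall that $[\partial_j-iA^j,\partial_k-iA^k]=-i(\partial_jA^k-\partial_kA^j)$. For $u$ smooth up to the boundary, integration by parts then gives the Rellich identity
\begin{equation}\label{eq:rellich}
  \mathcal R_A(u)=\int_{\partial E}\Big(2\Re\big(\nabla_A^\eta u\,\overline{X\cdot\nabla_Au}\big)-(X\cdot\eta)|\nabla_Au|^2\Big).
\end{equation}
We use two known facts about a bounded Lipschitz domain $D$. If $u\in H^1(D)$, $\Delta u\in L^2(D)$ and $u|_{\partial D}\in H^1(\partial D)$, then $\partial_\eta u\in L^2(\partial D)$, by a theorem of Ne\v cas \cite[Theorem 4.24]{Mc}. Moreover, such a $u$ is a limit of functions in $C^\infty(\overline D)$ for the sum of these four norms (\cite{CD}, see also \cite{MS}). So \eqref{eq:rellich} extends to these functions. When the trace is zero, its right-hand side is $\int_{\partial E}\rho\,(\widehat x\cdot\eta)|\nabla_A^\eta u|^2$, and \eqref{eq:defect} follows.

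{\bf Case (S).} We use a one-sided domain variation, as in \cite{ROS}; see \cite{CM} for another approach to irregular star-shaped obstacles. After a radial cutoff, we may suppose that $u\in H_0^1(E)$ has compact support in $\R^n\setminus\{0\}$ and that $\Delta u\in L^2(E)$.

In $\mathcal R_A(u)-\mathcal R_0(u)$, second derivatives occur only in the pairing of $\Delta u$ with $(X\cdot A)u\in H^1_0(E)$. One integration by parts turns the difference into a quadratic form which is continuous on $H_0^1(E)$. This form vanishes on $C_c^\infty(E)$, by the computation leading to \eqref{eq:rellich}. Hence $\mathcal R_A(u)=\mathcal R_0(u)$.

Let now $\rho\geq0$, and let $\Psi_s$ be the flow of $X$. For $s>0$ we have $\Psi_s(E)\subset E$, so that $u_s=u\circ\Psi_{-s}\in H_0^1(E)$ and
\begin{equation*}
  \int|\nabla u_s|^2-\int|\nabla u|^2
  \geq2\Re\int\nabla u\cdot\nabla\overline{(u_s-u)}
  =-2\Re\int_E\Delta u\,\overline{(u_s-u)} .
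\end{equation*}
Change variables in the first integral, divide by $s$ and let $s\to0$. Since $(u_s-u)/s\to-X\cdot\nabla u$ in $L^2$, we get $\mathcal R_0(u)\leq0$. A nonpositive distribution is a measure, so \eqref{eq:defect} holds with $\mu_+=0$.

To derive \eqref{eq:id}, let
\begin{equation*}
  h=\int_{S(r)}|u|^2,\quad
  p=\Re\int_{S(r)}\overline u\,\nabla_A^ru,\quad
  k=\int_{S(r)}\left(|\nabla_A^ru|^2-|\nabla_A^\bot u|^2\right).
\end{equation*}
Then $h'=2p+(n-1)h/r$, and testing $\Delta_Au$ against $\rho u$ gives $p'=\int_{S(r)}(\Re\,\overline u\Delta_Au+|\nabla_Au|^2)$. Identity \eqref{eq:defect} says that
\begin{align*}
  k'={}&\int_{S(r)}\Big(2\Re\big(\Delta_Au\,\overline{\nabla_A^ru}\big)-2\Im\big(uB_\tau\cdot\overline{\nabla_Au}\big)\Big)
  \\
  &-\frac1r\int_{S(r)}\left((n-1)|\nabla_A^ru|^2+(n-3)|\nabla_A^\bot u|^2\right)-\mu .
\end{align*}
Denote by $U,U_1,U_\bot,G$ the functions $v,v_1,v_\bot,g$ for $\phi=0$. We have
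\begin{equation*}
  \|U_1\|^2-\|U_\bot\|^2=k+\tfrac{n-1}rp+\tfrac{(n-1)^2}{4r^2}h,
  \qquad
  \Re\langle U_1,U\rangle=p+\tfrac{n-1}{2r}h .
\end{equation*}
Using \eqref{eq:helm} and $B_\tau\cdot x=0$, we obtain
\begin{align*}
  (\|U\|^2)'&=2\Re\langle U_1,U\rangle,
  \\
  (\Re\langle U_1,U\rangle)'&=\|U_1\|^2+\|U_\bot\|^2+\Re\langle(W-\lambda)U+G,U\rangle,
  \\
  (\|U_1\|^2-\|U_\bot\|^2)'&=2\Re\langle(W-\lambda)U+G,U_1\rangle+\tfrac2r\|U_\bot\|^2
  \\
  &\quad-2\Im\langle UB_\tau,U_\bot\rangle-\mu .
\end{align*}
Now \eqref{eq:id} is the product rule applied to
\begin{equation*}
  F=e^{2\phi}\left(\|U_1\|^2-\|U_\bot\|^2+2\sigma\Re\langle U_1,U\rangle+(\lambda+2\sigma^2+\psi)\|U\|^2\right).
  \qedhere
\end{equation*}
\end{proof}

The second lemma merges (H3) and (H4) into one Hardy inequality. It is what allows $w$ to be large. Let $\varrho_0=((n-2)^2/4-a)^{1/2}$, so that $\varrho_0=1/2$ if $n=3$ and $\varrho_0>1/2$ if $n\geq4$.

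\begin{lemma}\label{lem:hardy}
Let $n\geq3$ and assume {\rm(H1)--(H4)}. There is a function $\varrho(r)$, with $\sqrt{c_0}/2\leq\varrho\leq\varrho_0$, such that
\begin{equation*}
  \int_0^\infty\Big(1-\frac\varrho{\varrho_0}\Big)\frac{dr}r\leq C,
  \qquad
  q(u)\geq\int\varrho^2\frac{|u|^2}{r^2}\quad(u\in\HH).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\delta=\sqrt{c_0}/2$. For a large constant $\Lambda$, define
\begin{equation*}
  \widetilde w(r)=\int_0^\infty\min\Big(\frac rs,\frac sr\Big)^\delta w(s)\frac{ds}s,
  \qquad
  \vartheta=\min\Big(\frac\pi2,(\Lambda\widetilde w)^{\frac12}\Big).
\end{equation*}
Then $\int\widetilde w\,dr/r\leq2L/\delta$ and $r|\vartheta'|\leq\delta\vartheta/2\leq\delta\sin\vartheta$. Put $u_1=u\sin\vartheta$ and $u_2=u\cos\vartheta$. By \eqref{eq:loc},
\begin{equation*}
  q(u)\geq q(u_1)+q(u_2)-\frac{c_0}4\int\frac{|u_1|^2}{r^2}.
\end{equation*}
We bound $q(u_1)$ by \eqref{eq:coer}, while \eqref{eq:maghardy} and (H4) give $q(u_2)\geq\int(\varrho_0^2-w)r^{-2}|u_2|^2$.

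Let $w_j=\int_{2^j}^{2^{j+1}}w\,dr/r$. On $C(j)$ we have $w_j\leq2\widetilde w$. At each point, either $u_2=0$ or $2\Lambda\widetilde w=2\vartheta^2\leq5\sin^2\vartheta$. Thus $w_j|u_2|^2\leq5\Lambda^{-1}|u_1|^2$ on $C(j)$, and \eqref{eq:trace} gives
\begin{equation*}
  \int w\frac{|u_2|^2}{r^2}
  \leq\sum_jw_j\sup_{2^j\leq s<2^{j+1}}\frac1s\int_{S(s)}|u_2|^2
  \leq\frac C\Lambda\int\Big(|\nabla_Au_1|^2+\frac{|u_1|^2}{r^2}\Big).
\end{equation*}
Choose $\Lambda$ with $C/\Lambda\leq c_0/4$. Then the Hardy inequality holds with $\varrho^2=\frac{c_0}4\sin^2\vartheta+\varrho_0^2\cos^2\vartheta$, and $1-\varrho/\varrho_0\leq\sin^2\vartheta\leq\Lambda\widetilde w$.
\end{proof}

\subsection{Choice of the multipliers}\label{subsec:mult}
The multipliers are designed for $|z|=1$, and they are only used for $r\geq r_0$, where $(8r_0)^2=c_0/2$. Let
\begin{equation*}
  C_1=2+3L+|c_n|,\qquad\kappa=M+C_0,\qquad R_1=C_2\kappa\log\kappa .
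\end{equation*}
The constant $C_0\geq2L+C_1^2$ will be fixed in Section \ref{sec:pos}, and $C_2\geq1$ is chosen so that $C_2\geq8(3+\log(C_2/r_0))$. Define
\begin{equation*}
  T(r)=\kappa\Big(1+\log\frac{\min(r,R_1)}{r_0}\Big),
  \quad T_1=T(R_1),\quad
  \gamma(r)=\frac1r\int_0^rb(s)^2\,ds .
\end{equation*}
By the choice of $C_2$ and by (H1),
\begin{equation}\label{eq:param}
  R_1\geq8T_1,\qquad0\leq\gamma\leq2L,\qquad r\gamma'=b^2-\gamma .
\end{equation}
Given $R\geq2r_0$, we set
\begin{equation*}
  \sigma=\begin{cases}T/r,&r\leq R_1,\\ T_1R_1/r^2,&r>R_1,\end{cases}
  \qquad
  \alpha=\begin{cases}2-\kappa/T,&r\leq R_1,\\ \frac12\left(R_1/r+\mathbf 1_{[R,2R]}\right),&r>R_1,\end{cases}
\end{equation*}
and
\begin{equation*}
  \phi(r)=\int_{2r_0}^r\sigma(s)\,ds,\qquad
  \psi=\frac{T\gamma}{r^2},\qquad
  m(r)=\exp\int_{r_0}^r\alpha(s)\frac{ds}s .
\end{equation*}
Note that $\alpha\geq1$ on $[r_0,R_1]$ and $\alpha\geq1/2$ on $[R,2R]$. Direct computation shows that, uniformly in $R$,
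\begin{equation}\label{eq:bounds}
  2-\alpha\geq\frac\kappa T,\qquad
  r^2|\sigma'+\psi+W|\leq C_1T,\qquad
  m+\sigma+\psi+T\leq M^C .
\end{equation}
The phase $\phi$ does not depend on $R$, and it increases to a finite limit $\phi_\infty$. With $t_1=\log(R_1/r_0)=\log(M\log M)+O(1)$, we have
\begin{equation}\label{eq:phase}
  2\phi_\infty\leq\kappa(t_1^2+2t_1)+2T_1\leq M\log^2(M\log M)+CM\log M
\end{equation}
and
\begin{equation}\label{eq:tail}
  \phi_\infty-\phi(R)\leq T_1\left(1+\log_+(R_1/R)\right),\qquad T_1\leq CM\log M .
\end{equation}
From now on, factors $M^C$ are absorbed into $K$ by enlarging the constant in \eqref{eq:K}.

\section{Proof of Theorems \ref{thm:dir}, \ref{thm:data}, \ref{thm:KY}, \ref{thm:sharp}}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:dir}}
The hypotheses and the conclusions are invariant under dilations, so we assume $|z|=1$. In Sections \ref{sec:rhs} and \ref{sec:pos} we only use $n\geq2$, (H1)--(H3), and the finiteness of
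\begin{equation*}
  N_1(f)=\|rf\|_{L^2(B(1))}+\sum_{j\geq0}\Big(2^{j+1}\int_{C(j)}|f|^2\Big)^{\frac12}.
\end{equation*}
Observe that
\begin{equation}\label{eq:N1}
  N_1(f)\leq C\min\left(N(f),\|rf\|_{L^2}\right).
\end{equation}

\subsubsection{Estimate of the source terms in \eqref{eq:id}}\label{sec:rhs}
Let
\begin{equation*}
  Z^2=\sup_{R\geq1}\frac1R\int_{B(R)}\en(u),
  \qquad
  \DD=\int|fu|+\int_{r>r_0}|f||\nabla_Au|+\BB_+(u).
\end{equation*}
Since $u\in\HH$, $Z$ is finite. The Cauchy-Schwarz inequality on $B(1)$ and on each $C(j)$ gives
\begin{equation}\label{eq:D}
  \DD\leq CN_1(f)Z+\BB_+(u).
\end{equation}
Testing \eqref{eq:helm} with $u$, we get $q(u)-z\|u\|_{L^2}^2=-\int f\overline u$. Thus
\begin{equation*}
  \operatorname{dist}(z,[0,\infty))\,\|u\|_{L^2}^2\leq\int|fu|,
  \qquad
  q(u)\leq\|u\|_{L^2}^2+\int|fu| .
\end{equation*}
By \eqref{eq:coer}, this implies
\begin{equation}\label{eq:eps}
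  |\epsilon|\int\en(u)\leq C\DD,
  \qquad\text{and}\qquad
  \int\en(u)\leq C\DD\quad\text{if }\lambda<\tfrac12 .
\end{equation}
For $r\geq r_0$ we have $|v_1|\leq M^Ce^\phi r^{(n-1)/2}(|\nabla_Au|+|u|)$. Hence, by \eqref{eq:bounds} and \eqref{eq:eps},
\begin{equation}\label{eq:rhs}
  2\int_{r_0}^\infty m\|g\|\|v_1\|\,dr+\int_{r_0}^\infty me^{2\phi}\,d\mu_+
  \leq M^Ce^{2\phi_\infty}\DD .
\end{equation}

We also need a bound near the origin. Let $\omega$ be a cutoff equal to $1$ on $B(4r_0)$ and supported in $B(8r_0)$. By \eqref{eq:loc},
\begin{equation*}
  q(\omega u)\leq\int(\omega^2+|\nabla\omega|^2)|u|^2+\int|fu| .
\end{equation*}
Since $\omega^2\leq\frac{c_0}2r^{-2}\omega^2$, inequality \eqref{eq:coer} gives
\begin{equation}\label{eq:inner}
  \int_{B(4r_0)}\en(u)\leq C_3\Big(\int_{4r_0<r<8r_0}|u|^2+\DD\Big),
\end{equation}
where $C_3$ depends only on $c_0$. In particular, $C_3$ is independent of $M$ and $C_0$.

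\subsubsection{Positivity of the remaining terms in \eqref{eq:id}}\label{sec:pos}
Suppose that $\lambda\geq1/2$. We bound $\frac rm(mF)'=\alpha F+rF'$ from below. By \eqref{eq:bounds}, (H1) and the inequality $(M+b)^2\leq(M+1)(M+b^2)$,
\begin{align*}
  2r|\langle(\sigma'+\psi+W)v,v_1\rangle|
  &\leq4r\sigma\|v_1\|^2+\frac{C_1^2T^2}{4r\sigma}\,\frac{\|v\|^2}{r^2},
  \\
  2r|\langle vB_\tau,v_\bot\rangle|
  &\leq\frac{M+1}T\|v_\bot\|^2+T(M+b^2)\frac{\|v\|^2}{r^2}.
\end{align*}
Since $2-\alpha-(M+1)/T\geq1/T$, Lemma \ref{lem:id} yields
\begin{align}\label{eq:diff}
  \frac rm(mF)'\geq{}&\alpha\|v_1\|^2+\frac1T\|v_\bot\|^2
  +\Big(\alpha\lambda+\frac\Gamma{r^2}\Big)\|v\|^2
  \\
  &-2r\|g\|\|v_1\|-re^{2\phi}\mu_+,
  \nonumber
\end{align}
where, with $\Theta=(r\sigma)^2+T\gamma$,
\begin{equation*}
  \Gamma=r\Theta'-(2-\alpha)\Theta-T(M+b^2)-\frac{C_1^2T^2}{4r\sigma}.
\end{equation*}

{\bf The region $r<R_1$.} Here $r\sigma=T$ and $rT'=\kappa$. By \eqref{eq:param}, $r\Theta'=2\kappa T+\kappa\gamma+T(b^2-\gamma)$, while $(2-\alpha)\Theta=\kappa T+\kappa\gamma$. Therefore
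\begin{equation*}
  \Gamma=T\left(\kappa-M-\gamma-C_1^2/4\right)\geq0 .
\end{equation*}

{\bf The region $r>R_1$.} Here $r\Theta'=-2(r\sigma)^2+T_1(b^2-\gamma)$ and $r\sigma=T_1R_1/r\leq T_1$. Since $6L+M+C_1^2/4\leq3T_1$, we get from \eqref{eq:param}
\begin{equation*}
  \Gamma\geq-4T_1^2-T_1\Big(6L+M+\frac{C_1^2r}{4R_1}\Big)
  \geq-\frac{7T_1^2r}{R_1}\geq-\frac{R_1r}8\geq-\frac{\alpha r^2}4 .
\end{equation*}

In both regions $\alpha\lambda+\Gamma/r^2\geq\alpha/4$. Let $\chi$ vanish for $r\leq r_0$, be linear on $[r_0,2r_0]$, and equal $1$ for $r\geq2r_0$. We integrate \eqref{eq:diff} against $\chi m/r$. There is no contribution from infinity, because $mF\in L^1(r_0,\infty)$. On $[r_0,2r_0]$ we have $m\leq4$, $\phi\leq0$ and $F\geq-\|v_\bot\|^2$, so that
\begin{equation*}
  -\int\chi'mF\,dr\leq\frac4{r_0}\int_{B(2r_0)}|\nabla_Au|^2 .
\end{equation*}
Together with \eqref{eq:rhs} and \eqref{eq:inner}, this gives
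\begin{align*}
  I&:=\int_{2r_0}^\infty\Big(\alpha\|v_1\|^2+\frac\alpha4\|v\|^2+\frac1{T_1}\|v_\bot\|^2\Big)\frac{dr}r
  \\
  &\leq\frac{4C_3}{r_0}\int_{4r_0<r<8r_0}|u|^2+M^Ce^{2\phi_\infty}\DD .
\end{align*}
On $[4r_0,8r_0]$ we have $\alpha\geq1$ and $e^{2\phi}\geq4^\kappa$. Hence
\begin{equation*}
  I\geq\frac{4^\kappa}{32r_0}\int_{4r_0<r<8r_0}|u|^2 .
\end{equation*}
We now fix $C_0$ so large that $4^{C_0}\geq256C_3$, and we obtain $I\leq M^Ce^{2\phi_\infty}\DD$.

For $r\geq2r_0$ one has $e^{2\phi}\int_{S(r)}\en(u)\leq M^C(\|v_1\|^2+\|v_\bot\|^2+\|v\|^2)$. Using \eqref{eq:inner} once more, we conclude that, for all $R\geq2r_0$,
\begin{equation}\label{eq:carleman}
  \frac{e^{2\phi(R)}}R\int_{R<r<2R}\en(u)
  +\int_{r>2r_0}\frac{|\nabla_A^\bot u|^2}r
  +\int_{B(4r_0)}\en(u)
  \leq M^Ce^{2\phi_\infty}\DD .
\end{equation}
Summing over dyadic annuli and using \eqref{eq:phase}, we find
\begin{equation*}
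  Z^2+\int_{r>1}\frac{|\nabla_A^\bot u|^2}r\leq K\DD .
\end{equation*}
By \eqref{eq:eps}, this is also true if $\lambda<1/2$. We insert \eqref{eq:D} and absorb $Z$. The result, for all $|z|=1$, is
\begin{equation}\label{eq:core}
  Z^2+\int_{r>1}\frac{|\nabla_A^\bot u|^2}r+|\epsilon|\int\en(u)
  \leq K^2\left(N_1(f)^2+\BB_+(u)\right).
\end{equation}

\subsubsection{The estimate near the origin}
From here on $n\geq3$ and (H4) holds. Let $\chi$ be a smooth radial cutoff, equal to $1$ on $B(1)$ and supported in $B(2)$. Then $y=\chi u\in\HH$ solves
\begin{equation*}
  (-\Delta_A+V)y=h:=\chi(zu-f)-2\nabla\chi\cdot\nabla_Au-u\Delta\chi,
\end{equation*}
and $N(h)\leq C(N(f)+Z)$. We claim that
\begin{equation}\label{eq:zero}
  \int\frac{|\nabla_Ay|^2}r+\sup_{R>0}\frac1{R^2}\int_{S(R)}|y|^2
  +(n-3)\int\frac{|y|^2}{r^3}\leq CN(h)^2 .
\end{equation}
We use Agmon's method of weights \cite{Ag}. With $\varrho$ as in Lemma \ref{lem:hardy}, let
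\begin{equation*}
  \omega_R(r)=\exp\Big(-\frac1{2\varrho_0}\int_1^{\max(r,R)}\varrho(s)\frac{ds}s\Big).
\end{equation*}
By that lemma, $C^{-1}\leq\omega_R^2\max(r,R)\leq C$. Applying its Hardy inequality to $\omega_Ry$, and using \eqref{eq:loc}, we obtain
\begin{equation}\label{eq:agmon}
  \frac1R\int_{B(R)}\frac{|y|^2}{r^2}
  +\Big(1-\frac1{4\varrho_0^2}\Big)\int_{r>R}\frac{|y|^2}{r^3}
  \leq C\int\frac{|hy|}{\max(r,R)} .
\end{equation}
For $\delta>0$, the quantity $Y_\delta^2=\sup_{R\geq\delta}R^{-1}\int_{B(R)}r^{-2}|y|^2$ is finite. By the Cauchy-Schwarz inequality on each $C(j)$, the right-hand side of \eqref{eq:agmon} is at most $CN(h)Y_\delta$ for $R\geq\delta$. Hence $Y_\delta\leq CN(h)$. Letting $\delta\to0$, we get
\begin{equation}\label{eq:zero1}
  \sup_{R>0}\frac1R\int_{B(R)}\frac{|y|^2}{r^2}+\int\frac{|hy|}r
  +(n-3)\int\frac{|y|^2}{r^3}\leq CN(h)^2 .
\end{equation}
Next, \eqref{eq:coer} and \eqref{eq:loc}, with $\omega=\chi(\cdot/R)$, give
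\begin{equation*}
  \frac1R\int_{B(R)}|\nabla_Ay|^2
  \leq\frac CR\int_{B(2R)}\frac{|y|^2}{r^2}+C\int\frac{|hy|}r\leq CN(h)^2 .
\end{equation*}
By \eqref{eq:trace}, this bounds the second term in \eqref{eq:zero}.

For the first term, test the equation with $\zeta_Ry$, where $\zeta_R=1/\max(r,R)$. Since
\begin{equation*}
  \int\nabla\zeta_R\cdot\nabla|y|^2=\frac1{R^2}\int_{S(R)}|y|^2+(n-3)\int_{r>R}\frac{|y|^2}{r^3}\geq0,
\end{equation*}
assumption (H4) yields
\begin{equation*}
  \int\zeta_R|\nabla_Ay|^2\leq\int\frac{|hy|}r+a\int\frac{|y|^2}{r^3}
  +L\sup_{s>0}\frac1{s^2}\int_{S(s)}|y|^2\leq CN(h)^2,
\end{equation*}
where the term with $a$ is absent if $n=3$. Letting $R\to0$ proves \eqref{eq:zero}.

Estimate \eqref{eq:zero} controls the part of $\EE(u)$ which comes from $r\leq1$. By \eqref{eq:trace} and a dyadic summation, the part which comes from $r\geq1$ is at most $CZ^2+\int_{r>1}r^{-1}|\nabla_A^\bot u|^2$. Thus \eqref{eq:main} follows from \eqref{eq:core} and \eqref{eq:N1}.

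For later use, note that \eqref{eq:core} and scaling also give, for all $z\neq0$,
\begin{equation}\label{eq:epsfinal}
  |\epsilon|\,\|u\|_{L^2}\|\nabla_Au\|_{L^2}\leq K^2\left(N(f)^2+\BB_+(u)\right).
\end{equation}

\subsubsection{Proof of \eqref{eq:main2}}
Apply Lemma \ref{lem:id} with $\phi=0$ and $\psi=-c_nr^{-2}$, and let $F_0=F-\langle Vv,v\rangle$. By (H2) and $Q<\infty$, the variation of $V(\cdot\,\theta)$ on compact subsets of $(0,\infty)$ is bounded uniformly in $\theta$. So we may differentiate $\langle Vv,v\rangle$, and
\begin{align*}
  F_0'={}&\frac2r\|v_\bot\|^2+\frac{2c_n}{r^3}\|v\|^2-\langle(\partial_rV)v,v\rangle
  \\
  &-2\Im\langle vB_\tau,v_\bot\rangle+2\Re\langle g,v_1\rangle-\mu_++\mu_- .
\end{align*}
Test this with the piecewise linear function which equals $1$ on $[2\delta,R]$ and vanishes outside $[\delta,2R]$. We have $s^{-1}\int_s^{2s}|F_0|\,dr\leq C\EE(u)$ for all $s>0$, and $c_n\geq0$. Letting $\delta\to0$ and $R\to\infty$, we get
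\begin{align*}
  \int(\partial_rV)_-|u|^2+\BB_-(u)\leq{}&C\EE(u)+\BB_+(u)
  \\
  &+\int\left((\partial_rV)_+|u|^2+2|B_\tau||u||\nabla_A^\bot u|\right)
  \\
  &+C\int(|f|+|\epsilon u|)\Big(|\nabla_Au|+\frac{|u|}r\Big).
\end{align*}
The second line is at most $CQ\EE(u)$. Here one uses the integrals on spheres if $n=3$, and $\int r^{-3}|u|^2$ if $n\geq4$. The third line is at most $CN(f)\EE(u)^{1/2}+C|\epsilon|\int\en(u)$. Now \eqref{eq:main} and \eqref{eq:core} give \eqref{eq:main2}. \qed

\subsection{Proof of Theorem \ref{thm:data}}
We reduce to Theorem \ref{thm:dir} by extending the boundary values to a solution of a damped equation, a device used in \cite{BSW}. Fix $R_0$ with $\overline\Omega\subset B(R_0/2)$. Let $D=E\cap B(2R_0)$, $\Lambda=1+|z|^{1/2}$, and
\begin{equation*}
  J(y)=\int_D\left(|\nabla_Ay|^2+\Lambda^2|y|^2\right),
  \qquad
  [y]^2=\int_{\partial E}\left(|\nabla_A^\tau y|^2+\Lambda^2|y|^2\right).
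\end{equation*}
The trace theorem, applied to an $H^1$ extension of $|y|$, gives
\begin{equation}\label{eq:trace2}
  \sup_{s<2R_0}\int_{E\cap S(s)}|y|^2\leq C_\Omega J(y).
\end{equation}

Suppose that $y$ has the regularity of $u$ and that $(\Delta_A+\zeta)y=h\in L^2(D)$, with $|\zeta|\leq2\Lambda^2$. Use \eqref{eq:rellich} with $\rho$ supported in $(0,2R_0)$ and equal to $1$ on $\partial E$. The boundary integrand is at most $-\frac\beta2|\nabla_A^\eta y|^2+C_\Omega|\nabla_A^\tau y|^2$. In $\mathcal R_A(y)$, we integrate by parts the term $\Re\zeta\int X\cdot\nabla|y|^2$, and we bound the magnetic term by (H1) and \eqref{eq:trace2}. This gives
\begin{equation}\label{eq:necas}
  \int_{\partial E}|\nabla_A^\eta y|^2\leq C_\Omega\Big([y]^2+MJ(y)+\int_D|h|^2
  +|\Im\zeta|\,\|y\|_{L^2}\|\nabla_Ay\|_{L^2}\Big).
\end{equation}

Take $\zeta=z\pm i\Lambda$, with the sign for which $|\Im\zeta|=|\epsilon|+\Lambda$. By the Lax-Milgram theorem there is a solution $y$ of $(\Delta_A+\zeta)y=0$ in $E$, with $y-u\in\HH$. Let $P=\|\nabla_A^\eta y\|_{L^2(\partial E)}\|u\|_{L^2(\partial E)}$, which is finite by Ne\v cas' theorem. Green's formula gives
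\begin{equation*}
  |\Im\zeta|\,\|y\|_{L^2}^2\leq P,
  \qquad
  \|\nabla_Ay\|_{L^2}^2\leq\Lambda^2\|y\|_{L^2}^2+P .
\end{equation*}
Consequently
\begin{equation*}
  J(y)+|\Im\zeta|\,\|y\|_{L^2}\|\nabla_Ay\|_{L^2}\leq6\Lambda P
  \leq6\,[u]\,\|\nabla_A^\eta y\|_{L^2(\partial E)} .
\end{equation*}
Since $[y]=[u]$, inequality \eqref{eq:necas} implies
\begin{equation}\label{eq:lift}
  J(y)+\int_{\partial E}|\nabla_A^\eta y|^2\leq C_\Omega M^2[u]^2 .
\end{equation}

Let $\chi$ be a smooth cutoff, equal to $1$ on $B(R_0)$ and supported in $B(2R_0)$. Then $u_0=u-\chi y\in\HH$ solves \eqref{eq:helm} with right-hand side
\begin{equation*}
  f_0=f-(z-\zeta-V)\chi y-2\nabla\chi\cdot\nabla_Ay-y\Delta\chi,
\end{equation*}
and $N(f_0)\leq N(f)+C_\Omega J(y)^{1/2}$. As $\BB_+(u_0)=0$, Theorem \ref{thm:dir} gives $\EE(u_0)\leq K^2N(f_0)^2$. We apply \eqref{eq:necas} to $u_0$, with $z$ in place of $\zeta$ and $h=f_0+Vu_0$. By \eqref{eq:epsfinal} and $J(u_0)\leq C_\Omega\EE(u_0)$, we get $\int_{\partial E}|\nabla_A^\eta u_0|^2\leq C_\Omega K^2N(f_0)^2$. Finally, $\EE(\chi y)\leq C_\Omega J(y)$ by \eqref{eq:trace2}. These bounds and \eqref{eq:lift} prove \eqref{eq:data}. \qed

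\subsection{Proof of Theorem \ref{thm:KY}}
Assume (H3). By \eqref{eq:coer} and (H2), the form domain of $H$ is $\HH$. By scaling we may take $|z|=1$. If $f,rf\in L^2$ and $u=-(H-z)^{-1}f$, then \eqref{eq:core} and \eqref{eq:N1} give
\begin{equation*}
  \|r^{-1}u\|_{L^2}\leq CZ\leq K\|rf\|_{L^2}.
\end{equation*}
Conversely, suppose that \eqref{eq:KY} is bounded by $K'$. Then $\|r^{-1}(H+t)^{-1/2}\|^2\leq K'$ for all $t>0$. This means that $\|r^{-1}u\|_{L^2}^2\leq K'(q(u)+t\|u\|_{L^2}^2)$ on the form domain. Letting $t\to0$, we get (H3) with $\nu=1/K'$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
We build a magnetic well and estimate the tunneling through its barrier. For electric potentials, lower bounds in terms of the Agmon distance were proved by Datchev and Jin \cite{DJ}. In this section all constants depend only on $n$.

\subsubsection{The potential}
Write $x_1+ix_2=rse^{i\vartheta}$, with $s\in[0,1]$. Let $\zeta(s)$ be smooth, with $0\leq\zeta\leq1$, $\zeta=0$ for $s\leq1/4$ and $\zeta=1$ for $s\geq1/2$. Fix an integer $\ell\geq M^2$ and set
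\begin{equation*}
  d(r)=\operatorname{dist}(\log r,[-1,0]),\qquad
  \Phi=\big(\ell\zeta(s)-Ms\,d(r)\big)_+,\qquad
  A=\Phi\nabla\vartheta .
\end{equation*}
Then $A$ is Lipschitz, with compact support in $\{x_1^2+x_2^2>0\}$, and
\begin{equation*}
  |B_\tau|=\frac{|\partial_r\Phi|}{rs}\leq\frac M{r^2}.
\end{equation*}
The operator $H$ commutes with the rotations in $\vartheta$. We work in the sector of functions which are $e^{i\ell\vartheta}$ times a function independent of $\vartheta$. In this sector,
\begin{equation}\label{eq:sector}
  |\nabla_Au|^2\geq|\partial_ru|^2+\frac{(\ell-\Phi)^2}{r^2s^2}|u|^2
  \geq|\partial_ru|^2+\frac{\min(\ell,Md(r))^2}{r^2}|u|^2 .
\end{equation}

Fix a real function $f_0\in C_c^\infty(\{e^{-1}<r<1,\ s>1/2\})$, independent of $\vartheta$, with $\|f_0\|_{L^2}=1$. Let $k=\max(1,\|\nabla f_0\|_{L^2})$. Since $\Phi=\ell$ on the support of $f_0$, we have $q(e^{i\ell\vartheta}f_0)\leq k^2$. Put
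\begin{equation*}
  R_*=\frac{M\log M}{4k},\qquad p(r)=\frac{M\log r}r .
\end{equation*}
For large $M$ we have $p\geq2k$ and $Md\leq\ell$ on $[2,2R_*]$.

Let $\lambda$ be the lowest Dirichlet eigenvalue of $-\Delta_A$ on $B(2R_*)$ in our sector, with normalized eigenfunction $u_*$. By \eqref{eq:sector} and the radial Hardy inequality $\int|\partial_ru|^2\geq\frac14\int r^{-2}|u|^2$, we have $1/16\leq\lambda\leq k^2$.

\subsubsection{A quasimode}
Let $\omega=1$ for $r\leq2$, and $\omega(r)=\exp\int_2^r(p-k)$ for $2\leq r\leq2R_*$. By \eqref{eq:sector} and \eqref{eq:loc},
\begin{equation*}
  \int_{r>2}p^2|\omega u_*|^2\leq q(\omega u_*)
  =\lambda\int|\omega u_*|^2+\int_{r>2}(p-k)^2|\omega u_*|^2 .
\end{equation*}
Since $p^2-(p-k)^2-\lambda\geq2k^2$ on $[2,2R_*]$, we get first $\|\omega u_*\|_{L^2}^2\leq3/2$, and then $\|\omega\nabla_Au_*\|_{L^2}\leq CM$.

Let $y=\chi(\cdot/R_*)u_*$, where $\chi$ is a smooth radial cutoff, equal to $1$ on $B(1)$ and supported in $B(3/2)$. Then $\xi=(H-\lambda)y$ is supported in $\mathcal A=\{R_*\leq r\leq2R_*\}$, and
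\begin{equation*}
  \|\xi\|_{L^2}+\|u_*\|_{L^2(\mathcal A)}\leq\delta:=\frac{CM}{\omega(R_*)} .
\end{equation*}
Since $2\log\omega(R_*)=M\log^2R_*-M\log^22-2k(R_*-2)$, we have
\begin{equation}\label{eq:delta}
  \delta^{-2}\geq\exp\left(M\log^2(M\log M)-CM\log M\right).
\end{equation}
In particular $1/2\leq\|y\|_{L^2}^2\leq1$ for large $M$.

\subsubsection{Conclusion}
The quasimode alone gives a lower bound of order $\delta^{-1}$. To reach $\delta^{-2}$, we use that the resolvent is much smaller outside the barrier.

Suppose that $|z|=1$, $\Re z\geq1/2$, and that $f$ is supported in $\{R\leq r\leq2R\}$. Then $\DD\leq2\|f\|_{L^2}(\int_{R<r<2R}\en(u))^{1/2}$, and \eqref{eq:carleman} gives
\begin{equation*}
  \|u\|_{L^2(R<r<2R)}\leq M^CR\,e^{2(\phi_\infty-\phi(R))}\|f\|_{L^2}.
\end{equation*}
Now let $z=\lambda+i\epsilon$, with $0<\epsilon\leq1/16$. We apply the last bound after scaling, with $R=|z|^{1/2}R_*$, which is comparable to $M\log M$. By \eqref{eq:tail},
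\begin{equation*}
  \big|\big((H-z)^{-1}\xi,\xi\big)_{L^2}\big|\leq K_1\delta^2,
  \qquad K_1=e^{CM\log M}.
\end{equation*}
The formula $(H-z)^{-1}y=(\lambda-z)^{-1}(y-(H-z)^{-1}\xi)$, used at $z$ and at $\overline z$, gives
\begin{equation*}
  \big((H-z)^{-1}y,y\big)_{L^2}
  =\frac{\|y\|_{L^2}^2}{\lambda-z}
  +\frac{\big((H-z)^{-1}\xi,\xi\big)_{L^2}-(\xi,y)_{L^2}}{(\lambda-z)^2}.
\end{equation*}
Here $|(\xi,y)_{L^2}|\leq\delta^2$. Choose $\epsilon=8K_1\delta^2$, which is less than $1/16$ for large $M$ by \eqref{eq:delta}. Then
\begin{equation*}
  \big|\big((H-z)^{-1}y,y\big)_{L^2}\big|\geq\frac1{2\epsilon}-\frac{2K_1\delta^2}{\epsilon^2}=\frac1{32K_1\delta^2}.
\end{equation*}
The function $y$ is supported in $B(2R_*)$. The dilation which maps this ball onto $B(1)$ preserves the bound on $B_\tau$ and divides the norm of the resolvent by $4R_*^2$. The theorem now follows from \eqref{eq:delta}. \qed

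\end{document}
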